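# All minors of path-product matrices of trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirai and Yabe expressed the principal minors of $(t^{d(u,v)})$, where $d$ is the distance in a tree, as sums over forests. We extend their formula to all minors, to arbitrary matrix weights on directed edges, and, through non-backtracking walks, to all finite graphs. For trees we obtain the leading term of every minor, a positive expansion, and an optimal zero-free region. We also evaluate every minor of the ordinary distance matrix, extending the principal-minor formula of Richman, Shokrieh and Wu. Finally, we give a formula for the Hirai–Yabe Pfaffian under an arbitrary ordering, a case they left open.

## 1. Previous results

Let $T=(V,E)$ be a tree and $A=(t^{d(u,v)})$. Yan and Yeh [YY] proved that $\det A=(1-t^2)^{|E|}$. The main theorem of Hirai and Yabe [HY, Theorem 1.2] can be written as

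$$
\det A[X,X]=\sum_{F\subseteq E}(-t^2)^{|F|}\prod_{v\notin X}(1-\deg_F v). \tag{1}
$$

Only forests with all leaves in $X$ contribute. They deduced that $A[X,X]$ has signature $(1,|X|-1)$ for large $t$. They also evaluated a skew-symmetric analogue when $X$ is "nicely ordered".

The strongest related results known to me are the following.

- **Matrix weights.** The full determinant is known for matrix weights on the edges: see Bapat–Sivasubramanian [BS], Zhou–Ding [ZD], and Choudhury–Khare [CK, Theorem C].
- **Special minors.** Choudhury and Khare [CK, Theorem A] introduced a common generalization of the additive and multiplicative distance matrices. They evaluated minors whose row set and column set each induce a subtree. Similar minors for graphs are treated in [CK2].
- **The distance matrix.** Richman, Shokrieh and Wu [RSW] found all its principal minors. Gutiérrez and Lillo [GL] gave a combinatorial proof for unit lengths. Determinants and principal minors of resistance matrices are studied in [RSW2, W].
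- **Trek expansions.** For $0<t<1$, the matrix $A$ is the covariance matrix of a Gaussian tree model. Hence [STD, DST] determine which minors vanish identically and give a root-dependent expansion in $t$ and $1-t^2$. That expansion does not display the coefficients in $t$ as (1) does.
- **Signature.** Brändén and Huh [BH, Theorem 3.14] imply that $A$ has at most one positive eigenvalue for all real $t\ge1$.

## 2. Results

Each edge gives two opposite *arcs*. An arc $a=(u,v)$ has tail $a^-=u$, head $a^+=v$ and reverse $\bar a=(v,u)$. In a tree, $T_a^-$ and $T_a^+$ are the vertex sets on the tail side and the head side of $a$. For $S\subseteq E$ and a component $C$ of $T-S$, let $\partial C$ be the number of edges of $S$ incident to $C$.

### 2.1 The general formula

Let $G$ be a finite simple graph. Give each vertex $v$ a finite ordered set $\Omega_v$ of *sites*. Give each arc $a$ an $\Omega_{a^-}\times\Omega_{a^+}$ matrix $M_a$ of indeterminates. The *path-product matrix* $A$ has blocks

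$$
A_{uv}=\sum M_{a_1}\cdots M_{a_j}.
$$

The sum is over all walks from $u$ to $v$ with $a_{i+1}\ne\bar a_i$, and the empty walk contributes the identity. The entries are formal power series.

Let $\mathcal B$ be the non-backtracking matrix. Its $(a,b)$ block is $M_a$ if $a^+=b^-$ and $b\ne\bar a$, and is zero otherwise.

**For a tree**, $A_{uv}$ is the product along the unique path. Moreover $\mathcal B$ is nilpotent, so $\det(\mathrm{Id}-\mathcal B)=1$. The weights may then be specialized in any commutative ring.

Fix lists $X=(x_1,\dots,x_k)$ and $Y=(y_1,\dots,y_k)$, each consisting of distinct sites. A *state* chooses, for every arc $a$, subsets $I_a\subseteq\Omega_{a^-}$ and $J_a\subseteq\Omega_{a^+}$ of equal size. Draw a directed *strand* from the $i$-th element of $I_a$ to the $i$-th element of $J_a$.

Let $\mathsf s,\mathsf t$ be two new symbols. For $p\in\Omega_v$ put

$$
\begin{aligned}
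\mathrm{In}(p)&=\{w: p\in J_{(w,v)}\}\cup\{\mathsf s\text{ if }p\in X\},\\
\mathrm{Out}(p)&=\{w: p\in I_{(v,w)}\}\cup\{\mathsf t\text{ if }p\in Y\}.
\end{aligned}
$$

These sets label the strands arriving at and leaving $p$, together with a possible source and sink. The state is *admissible* if, at every site,

$$
|\mathrm{In}(p)\setminus\mathrm{Out}(p)|=|\mathrm{Out}(p)\setminus\mathrm{In}(p)|\le1.
$$

In an admissible state, make the following connections at each site $p$.

- Connect arriving and departing strands that have the same label. There are $u_p=|\mathrm{In}(p)\cap\mathrm{Out}(p)|$ such *U-turns*.
- Connect the remaining element of $\mathrm{In}(p)$, if there is one, to the remaining element of $\mathrm{Out}(p)$. If there is none, call $p$ *free*.

The result consists of paths from $x_i$ to $y_{\pi(i)}$, for some permutation $\pi$, and some number $c$ of closed loops.

**Theorem 1.** *For every finite simple graph and all $X,Y$,*

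$$
\det(\mathrm{Id}-\mathcal B)\,\det A[X,Y]
=\sum_{\text{admissible states}}\operatorname{sgn}(\pi)\,(-1)^{c+\sum_p u_p}\prod_{p\text{ free}}(1-u_p)\prod_a\det M_a[I_a,J_a].
$$

Different states have no monomial in common, so this formula gives every coefficient without cancellation.

Theorem 1 also covers every minor of the Choudhury–Khare matrix, with no connectivity hypothesis. Their entries are the upper right entries of the blocks $A_{uv}$ for

$$
M_a=\begin{pmatrix}m_a&\alpha_e(m_a-1)\\0&1\end{pmatrix},
$$

where $e$ is the edge underlying $a$. After this specialization, terms may combine.

### 2.2 Scalar weights on a tree

From now on $G=T$ is a tree, and $X,Y$ are lists of $k\ge1$ distinct vertices each. A *linkage* is a system $P$ of vertex-disjoint directed paths from $x_i$ to $y_{\pi(i)}$, for $1\le i\le k$. Paths of length zero are allowed. There is at most one linkage, by Lemma 6 below.

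**Theorem 2.** *Let $M_a=(m_a)$ be scalars, and put $q_e=m_am_{\bar a}$ for the two arcs of $e$. If there is no linkage, then $\det A[X,Y]=0$. If $P$ is the linkage, then*

$$
\det A[X,Y]=\operatorname{sgn}(\pi)\Big(\prod_{a\in P}m_a\Big)\,\Phi,
$$

*where*

$$
\Phi=\sum_{F\subseteq E\setminus E(P)}\ \prod_{e\in F}(-q_e)\prod_{v\notin V(P)}(1-\deg_Fv). \tag{2}
$$

*Moreover,*

$$
(-1)^{k-1}\Phi=\sum_S\ \prod_{e\in S}(q_e-1)\prod_C(\partial C-1). \tag{3}
$$

*Here $S\subseteq E\setminus E(P)$ runs over the sets for which the $k$ paths lie in distinct components of $T-S$, and $C$ runs over the components containing no path. All coefficients in (3) are nonnegative.*

*If all $m_a=t$ and $H$ is the subtree spanned by $X\cup Y$, then the leading term of $\det A[X,Y]$ is*

$$
\operatorname{sgn}(\pi)(-1)^{k-1}\,t^{\,2|E(H)|-|E(P)|}\prod_{v\in V(H)\setminus V(P)}(\deg_Hv-1). \tag{4}
$$

For $X=Y$ and $m_a=t$, formulas (2) and (4) are exactly the main theorem of [HY].

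### 2.3 Zeros and signature

Suppose every vertex has $r\ge1$ sites. For vertex lists $X,Y$, let $A[X,Y]$ be the $rk\times rk$ block submatrix. Call a complex square matrix *expanding* if all its singular values exceed $1$.

**Theorem 3.**

1. *If every $M_a$ is expanding, then $A[X,Y]$ is invertible if and only if there is a linkage from $X$ to $Y$.*
2. *If in addition $M_{\bar a}=M_a^*$ for all $a$, then $A[X,X]$ has signature $(r,\,r(k-1))$.*
3. *Every minor of $(t^{d(u,v)})$ that is not identically zero has all its complex zeros in $|t|\le1$. Over all trees, the zeros of the principal minors are dense in this disc.*

Thus "sufficiently large $t$" in the nonsingularity statement of [HY] can be replaced by "all complex $t$ with $|t|>1$". This holds for every nonzero minor, and no larger open region works.

### 2.4 All minors of the distance matrix

Give each arc a length $\ell_a$, and let $D_{uv}$ be the sum of the lengths along the directed path from $u$ to $v$.

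Let $\mathcal S_j$ be the family of $j$-edge sets $S$ such that each component of $T-S$ contains at most one vertex of $X$ and at most one vertex of $Y$. For $S\in\mathcal S_k$, exactly one component $C_X$ misses $X$ and exactly one component $C_Y$ misses $Y$. In that case choose $x_{k+1}\in C_X$ and $y_{k+1}\in C_Y$.

For $S\in\mathcal S_{k-1}\cup\mathcal S_k$, the components now match the $x_i$ bijectively with the $y_j$. Let $\varepsilon(S)$ be the sign of this permutation.

**Theorem 4.** *For arbitrary directed lengths,*

$$
\det D[X,Y]=(-1)^{k-1}\sum_Q\varepsilon(S)\,\kappa(Q)\prod_{a\in Q}\ell_a. \tag{5}
$$

*Here $Q$ runs over the sets of $k$ arcs whose underlying edge set $S$ lies in $\mathcal S_{k-1}\cup\mathcal S_k$, and*

$$
\kappa(Q)=\begin{cases}1,&|S|=k-1,\\ -(1-\mathrm{out}(C_X))(1-\mathrm{in}(C_Y)),&|S|=k,\end{cases}
$$

*where $\mathrm{out}$ and $\mathrm{in}$ count the arcs of $Q$ leaving and entering a component.*

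*If both arcs of each edge $e$ have length $\ell_e$, and $\ell^S=\prod_{e\in S}\ell_e$, then*

$$
\det D[X,Y]=(-1)^{k-1}2^{k-2}\Big[\sum_{e\in E}\ell_e\sum_{S\in\mathcal S_{k-1}}\varepsilon(S)\ell^S-\sum_{S\in\mathcal S_k}\varepsilon(S)\ell^S(\partial C_X-2)(\partial C_Y-2)\Big]. \tag{6}
$$

For $X=Y$ we have $\varepsilon=1$ and $C_X=C_Y$, and (6) is the main theorem of [RSW].

**Example.** Take an edge $uw$, with leaves $1,2$ attached to $u$ and leaves $3,4$ attached to $w$. Let $X=(1,2,3)$ and $Y=(1,2,4)$. The only nontrivial path of the linkage is $3\to w\to4$. Formula (2) gives $\det A[X,Y]=t^2(1-3t^4+2t^6)$. With unit lengths, (6) gives $\det D[X,Y]=2(5\cdot3-1)=28$. Both agree with direct expansion.

### 2.5 The Pfaffian for an arbitrary ordering

Give both arcs of each edge $e$ the scalar weight $t_e$. Let $v_1,\dots,v_{2n}$ be any sequence of vertices. Let $B$ be the skew-symmetric matrix with $B_{ij}=A_{v_iv_j}$ for $i<j$.

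Root $T$ at $\rho=v_1$. For $v\ne\rho$, let $t_v$ be the weight of the edge from $v$ to its parent. A *run at $v$* is a pair $(v,I)$, where $I$ is a maximal interval of indices $i$ such that $v_i$ is $v$ or a descendant of $v$.

A set $Z$ of runs determines a colour $c_i$ for each index $i$. It is the first vertex $v$ on the path from $v_i$ to $\rho$ such that $i\in I$ for some $(v,I)\in Z$. If there is no such vertex, then $c_i=\rho$. Let $\operatorname{inv}(Z)$ be the number of inversions of $c_1\cdots c_{2n}$, for any fixed order on $V$.

Call a run $(v,I)$ *odd* if an odd number of indices $i\in I$ have a colour that is not a proper descendant of $v$. Call $Z$ *allowed* if all its runs are odd and it contains an even number $2z_v$ of runs at each $v$. Let $o_v$ be the number of odd runs at $v$ that are not in $Z$.

**Theorem 5.**

$$
\operatorname{Pf}B=\sum_{Z\text{ allowed}}(-1)^{\operatorname{inv}(Z)}\prod_{v\ne\rho}t_v^{\,o_v}(1-t_v^2)^{z_v}.
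$$

The sequence is nicely ordered if the closed tour through it uses each edge at most twice. Then each vertex has at most one run, so only $Z=\varnothing$ is allowed. The single remaining term is [HY, Theorem 1.4]. For general orderings the sum can be long.

To my knowledge, Theorems 1–5 are new apart from the cases credited above. In particular, I do not claim the scalar vanishing criterion as new.

## 3. Proof of Theorem 1

We write $A$ in terms of the resolvent of $\mathcal B$. This device comes from the theory of graph zeta functions; see [H], [WF] and [SKZ, Lemma 3.1]. We then factor each term of the resulting determinant over the sites.

**Step 1: linearization.** Define the sets of departures and arrivals by

$$
\mathcal D=\{(a,p):p\in\Omega_{a^-}\},\qquad \mathcal A=\{(a,p):p\in\Omega_{a^+}\}.
$$

Order both first by arc and then by site. Let $M=\bigoplus_aM_a$, a $\mathcal D\times\mathcal A$ matrix.

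A departure $(a,p)$ sits at site $p$ and has label $a^+$. An arrival $(a,p)$ sits at $p$ and has label $a^-$. Elements of $X$ have label $\mathsf s$, and elements of $Y$ have label $\mathsf t$.

Let $K$ have rows $X\sqcup\mathcal A$ and columns $Y\sqcup\mathcal D$. Its entry is $1$ if the row and column sit at the same site and have different labels, and is $0$ otherwise. Then $\mathcal B=MK_{\mathcal{AD}}$. Sorting walks by length gives

$$
A[X,Y]=K_{XY}+K_{X\mathcal D}(\mathrm{Id}-\mathcal B)^{-1}MK_{\mathcal AY}.
$$

By the Schur complement formula,

$$
\det(\mathrm{Id}-\mathcal B)\det A[X,Y]=\det\begin{pmatrix}K_{XY}&K_{X\mathcal D}\\-MK_{\mathcal AY}&\mathrm{Id}-MK_{\mathcal{AD}}\end{pmatrix}.
$$

Split each lower row into its identity part and the rest. Let $I\subseteq\mathcal D$ be the set of rows in which the rest is chosen. Multilinearity and the Cauchy–Binet formula turn the determinant into

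$$
\sum_{\substack{I\subseteq\mathcal D,\ J\subseteq\mathcal A\\|I|=|J|}}(-1)^{|I|}\det M[I,J]\ \det K[X\sqcup J,\,Y\sqcup I]. \tag{7}
$$

Since $M$ is block diagonal, $\det M[I,J]$ vanishes unless $(I,J)$ is a state. For a state it equals $\prod_a\det M_a[I_a,J_a]$.

**Step 2: local factors.** Up to row and column permutations, $K[X\sqcup J,Y\sqcup I]$ is a direct sum of blocks $K_p$. The block $K_p$ has rows $\mathrm{In}(p)$ and columns $\mathrm{Out}(p)$. Its entries are $0$ where the labels agree and $1$ elsewhere.

The determinant vanishes if some block is not square. It also vanishes if $|\mathrm{In}(p)\setminus\mathrm{Out}(p)|\ge2$ for some $p$, because $K_p$ then has two all-ones rows. So only admissible states contribute.

For an admissible state, order $K_p$ so that connected row–column pairs lie on the diagonal.

- If $p$ is free, then $K_p$ is the all-ones matrix of order $u_p$ minus the identity. Its determinant is $(-1)^{u_p}(1-u_p)$, also when $u_p=0$.
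- If $p$ is not free, then $K_p$ is that matrix bordered by a row and a column of ones. Subtracting the border row from the others gives determinant $(-1)^{u_p}$.

**Step 3: the sign.** The $j$-th elements of $I$ and $J$ are the two ends of one strand. Hence the rows and columns of $K[X\sqcup J,Y\sqcup I]$ are indexed by the same ordered set, namely $\{1,\dots,k\}$ followed by the strands.

The connections define a permutation $\sigma$ of this set, and

$$
\det K[X\sqcup J,Y\sqcup I]=\operatorname{sgn}(\sigma)\prod_p\det K_p.
$$

The cycles of $\sigma$ correspond to the cycles of $\pi$ together with the $c$ closed loops. Therefore

$$
\operatorname{sgn}(\sigma)=(-1)^{k+|I|-\operatorname{cyc}(\pi)-c}=(-1)^{|I|+c}\operatorname{sgn}(\pi).
$$

Substituting in (7) proves the theorem. ∎

## 4. Proof of Theorem 2

For an arc $a$, put $\delta(a)=|X\cap T_a^-|-|Y\cap T_a^-|$. Note that $\delta(\bar a)=-\delta(a)$.

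**Lemma 6.** *If a linkage exists, then its arc set is $P=\{a:\delta(a)=1\}$, so it is unique. If every vertex has $r\ge1$ sites and the block minor $A[X,Y]$ has an admissible state, then a linkage exists.*

*Proof.* A linkage uses each edge at most once, and its net number of crossings in the direction of $a$ is $\delta(a)$. This proves the first statement.

For an admissible state, counting the net crossings of its paths and loops gives

$$
|I_a|-|I_{\bar a}|=r\,\delta(a). \tag{8}
$$

Hence $|\delta(a)|\le1$. For $a\in P$, the sets $I_a,J_a$ are full and the sets $I_{\bar a},J_{\bar a}$ are empty.

For every vertex $v$ we have $\sum_{a^-=v}\delta(a)=\mathbf 1_X(v)-\mathbf 1_Y(v)$. Equivalently,

$$
\operatorname{indeg}_P(v)+\mathbf 1_X(v)=\operatorname{outdeg}_P(v)+\mathbf 1_Y(v).
$$

For any site $p$ at $v$, the left side is at most $|\mathrm{In}(p)\setminus\mathrm{Out}(p)|\le1$. Also, $P$ has no directed cycle, since $T$ is a tree and $P$ contains no two opposite arcs. So $P$, together with the trivial paths at $X\cap Y$, is a linkage. ∎

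**Formula (2).** If there is no linkage, the minor vanishes by Lemma 6 and Theorem 1.

Otherwise, by (8) with $r=1$, an admissible state consists of the arcs of $P$ and both arcs of each edge in some set $F\subseteq E\setminus E(P)$. Every such choice is admissible.

In this state $u_v=\deg_Fv$, the free vertices are those outside $V(P)$, and the paths are those of $P$. Each edge of $F$ forms one loop with two U-turns, so it contributes $-q_e$. Theorem 1 now gives (2).

**Formula (3).** The polynomial $\Phi$ is multiaffine in the $q_e$. Fix $S\subseteq E\setminus E(P)$. The coefficient of $\prod_{e\in S}(q_e-1)$ in $\Phi$ equals the coefficient of $\prod_{e\in S}q_e$ after all other $q_e$ are set to $1$.

To compute it, set $m_a=1$ on both arcs of every edge outside $S$. Then $A_{uv}$ is the corresponding entry of the path-product matrix of the tree $T'$ obtained by contracting these edges. The vertices of $T'$ are the components of $T-S$.

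If two paths of $P$ lie in one component, then $A[X,Y]$ has two equal rows, and the coefficient is zero. Otherwise, since $x_i$ and $y_{\pi(i)}$ have the same image in $T'$, the specialized $\Phi$ is a principal minor for $T'$. By (2) applied to $T'$, the required coefficient is

$$
(-1)^{|S|}\prod_C(1-\partial C).
$$

The product has $|S|+1-k$ factors, so this equals $(-1)^{k-1}\prod_C(\partial C-1)$. Each such $C$ is a proper subtree of $T$, so $\partial C\ge1$.

**Formula (4).** A set $F$ contributing to (2) has all its leaves in $V(P)$. Hence $F\subseteq F_0:=E(H)\setminus E(P)$.

Every vertex of $V(H)\setminus V(P)$ satisfies $\deg_{F_0}v=\deg_Hv\ge2$. So the term of $F_0$ is nonzero, and it is the leading term. Its sign follows from $|F_0|=|V(H)\setminus V(P)|+k-1$. ∎

## 5. Proof of Theorem 3

**Part 1.** If there is no linkage, the determinant vanishes by Lemma 6 and Theorem 1. Suppose a linkage $P$ exists. We use induction on its number of arcs.

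*Base case.* Here $X=Y$ up to order. We use a norm identity, in the spirit of the bounds on poles of graph zeta functions in [KS].

Replace $T$ by the subtree spanned by $X$, so that every vertex outside $X$ has degree at least $2$. Let $f=(f_v)$, with $f_v\in\mathbb C^r$, be supported on $X$, and suppose $\phi=Af$ vanishes on $X$. We must show that $f=0$.

For each arc $a$ put $g_a=\sum_{w\in T_a^+}A_{a^+w}f_w$. For every vertex $u$ and every arc $a$ leaving $u$,

$$
\phi_u=f_u+\sum_{b^-=u}M_bg_b,\qquad g_{\bar a}=\phi_u-M_ag_a.
$$

Take squared norms in the second identity, sum over $a$, and use the first identity:

$$
\sum_{a^-=u}\|g_{\bar a}\|^2=\sum_{a^-=u}\|M_ag_a\|^2+(\deg u-2)\|\phi_u\|^2+2\operatorname{Re}\langle\phi_u,f_u\rangle.
$$

The last term vanishes, since $\phi_u=0$ or $f_u=0$ at each $u$. Summing over $u$ gives

$$
\sum_a\big(\|M_ag_a\|^2-\|g_a\|^2\big)+\sum_{u\notin X}(\deg u-2)\|\phi_u\|^2=0.
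$$

All terms are nonnegative. Since the $M_a$ are expanding, every $g_a$ is zero. Hence $f=\phi$. These two vectors have disjoint supports, so $f=0$.

*Induction step.* Let $a=(u,v)$ be an arc of $P$. Disjointness of the paths gives $u\notin Y$ and $v\notin X$. Let $X_1,Y_1$ be the parts of $X,Y$ in $T_a^-$, and let $X_2,Y_2$ be the parts in $T_a^+$. Then $|X_1|=|Y_1|+1$, $|Y_2|=|X_2|+1$, and

$$
A[X_1,Y_2]=A[X_1,u]\,M_a\,A[v,Y_2].
$$

Write $Y_1u$ and $vX_2$ for the lists with $u$ appended and $v$ prepended. After reordering rows and columns,

$$
A[X,Y]=\begin{pmatrix}A[X_1,Y_1u]&0\\0&\mathrm{Id}\end{pmatrix}
\begin{pmatrix}\mathrm{Id}&0&0\\0&M_a&0\\A[X_2,Y_1]&0&\mathrm{Id}\end{pmatrix}
\begin{pmatrix}\mathrm{Id}&0\\0&A[vX_2,Y_2]\end{pmatrix}.
$$

The middle factor is invertible. Deleting $a$ from $P$ gives linkages for $(X_1,Y_1u)$ and $(vX_2,Y_2)$, each with fewer arcs. So the outer factors are invertible by induction.

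**Part 2.** The expanding matrices form a path-connected set, by the singular value decomposition. The matrix $A[X,X]$ is Hermitian, and by Part 1 it stays invertible as the weights vary. Its signature is therefore constant.

Take $M_a=2\,\mathrm{Id}$, so that $A[X,X]=(2^{d(x_i,x_j)})\otimes\mathrm{Id}_r$. By (3) and Part 1, the leading principal minor of order $j$ of the first factor has sign $(-1)^{j-1}$. That factor therefore has signature $(1,k-1)$.

**Part 3.** The first assertion follows from Part 1 with $r=1$ and Theorem 2.

For density, join $h\ge2$ paths of length $L$ at a common endpoint, and let $X$ be the set of leaves. Then $A[X,X]$ has diagonal entries $1$ and all other entries $t^{2L}$. It is singular when $t^{2L}=-1/(h-1)$.

Given $0<R<1$, take $h-1=\lceil R^{-2L}\rceil$. These $2L$ zeros are equally spaced on a circle whose radius tends to $R$ as $L\to\infty$. ∎

## 6. Proof of Theorem 4

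We group terms by sets of arcs, as the "arrowflows" of [GL] do for principal minors, and evaluate each group by linear algebra.

Let $\chi_a$ be the indicator function of $T_a^+$. Then $\chi_{\bar a}=\mathbf 1-\chi_a$ and

$$
D_{uv}=\sum_a\chi_{\bar a}(u)\,\ell_a\,\chi_a(v).
$$

The Cauchy–Binet formula gives

$$
\det D[X,Y]=\sum_{Q=\{a_1,\dots,a_k\}}\det\big(\chi_{\bar a_j}(x_i)\big)\,\det\big(\chi_{a_j}(y_i)\big)\prod_{a\in Q}\ell_a. \tag{9}
$$

Let $S$ be the edge set underlying $Q$. The functions $\chi_{a_j}$ are constant on the components of $T-S$. So one of the two determinants has equal rows unless $S\in\mathcal S_{k-1}\cup\mathcal S_k$.

Assume $S$ lies in this family, and put $s=|S|$. Number the arcs of $Q$ so that $a_1,\dots,a_s$ lie on distinct edges. Let $N$ be the square matrix whose rows are the $s+1$ components and whose columns are $\chi_{a_1},\dots,\chi_{a_s},\mathbf 1$. For each component $C$,

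$$
\mathbf 1_C=\mathbf 1-\sum_{j\le s:\ a_j\text{ leaves }C}\chi_{a_j}-\sum_{j\le s:\ a_j\text{ enters }C}(\mathbf 1-\chi_{a_j}). \tag{10}
$$

Thus $N$ has an integer inverse, and $\det N=\pm1$.

Define $\bar N$ in the same way from the reversed arcs. With the same row order, $\det\bar N=(-1)^s\det N$. Now order the rows of $\bar N$ by the $x_i$ and those of $N$ by the $y_i$. Then

$$
\det\bar N\,\det N=(-1)^s\varepsilon(S).
$$

If $s=k-1$, then $a_k=\bar a_j$ for some $j<k$. Adding column $j$ to column $k$ turns the two determinants in (9) into $\det\bar N$ and $\det N$.

If $s=k$, the two determinants are the cofactors of the last diagonal entries of $\bar N$ and $N$. By (10), the last diagonal entry of $N^{-1}$ is $1-\mathrm{in}(C_Y)$. Likewise, that of $\bar N^{-1}$ is $1-\mathrm{out}(C_X)$. So the cofactors are $(1-\mathrm{out}(C_X))\det\bar N$ and $(1-\mathrm{in}(C_Y))\det N$. This proves (5).

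Now suppose the lengths are symmetric, and consider the sum in (5). The sets $Q$ over a fixed $S\in\mathcal S_{k-1}$ contribute

$$
2^{k-2}\varepsilon(S)\,\ell^S\sum_{e\in S}\ell_e. \tag{11}
$$

For $S\in\mathcal S_k$, orient its edges independently and uniformly at random. Then $\mathrm{out}(C_X)$ and $\mathrm{in}(C_Y)$ have means $\partial C_X/2$ and $\partial C_Y/2$. Their covariance is $-\lambda(S)/4$, where

$$
\lambda(S)=\begin{cases}\partial C_X,&C_X=C_Y,\\-1,&C_X\text{ and }C_Y\text{ are distinct and adjacent},\\0,&\text{otherwise}.\end{cases}
$$

So the $2^k$ orientations of $S$ contribute

$$
2^{k-2}\varepsilon(S)\,\ell^S\big[\lambda(S)-(\partial C_X-2)(\partial C_Y-2)\big]. \tag{12}
$$

For $e\in S$, the set $S-e$ lies in $\mathcal S_{k-1}$ exactly when $e$ is incident to both $C_X$ and $C_Y$. In that case $\varepsilon(S-e)=\varepsilon(S)$ if $C_X=C_Y$. Otherwise $\varepsilon(S-e)=-\varepsilon(S)$, because $k+1$ is removed from a nontrivial cycle of the permutation. Hence

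$$
\sum_{S\in\mathcal S_k}\varepsilon(S)\,\ell^S\lambda(S)=\sum_{S\in\mathcal S_{k-1}}\varepsilon(S)\,\ell^S\sum_{e\notin S}\ell_e.
$$

Summing (11) and (12) and using this identity gives (6). ∎

## 7. Proof of Theorem 5

Both sides are polynomials, so we may assume $0<t_v<1$. Put $s_v=\sqrt{1-t_v^2}$.

Work in the real Clifford algebra with anticommuting generators $e_v$, $v\in V$, satisfying $e_v^2=1$. Regard the $e_v$ as orthonormal vectors. Writing $v'$ for the parent of $v$, define

$$
\gamma_\rho=e_\rho,\qquad\gamma_v=t_v\gamma_{v'}+s_ve_v.
$$

Each $\gamma_v$ is a unit vector involving only the generators at $v$ and its ancestors. If $v$ is neither $u$ nor an ancestor of $u$, then $\langle\gamma_u,\gamma_v\rangle=t_v\langle\gamma_u,\gamma_{v'}\rangle$. Induction on distance gives $\langle\gamma_u,\gamma_v\rangle=A_{uv}$. Therefore

$$
\gamma_u\gamma_v+\gamma_v\gamma_u=2A_{uv}.
$$

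Let $\tau$ denote the scalar part, which satisfies $\tau(xy)=\tau(yx)$. We use the classical fermionic Wick formula

$$
\operatorname{Pf}B=\tau(\gamma_{v_1}\cdots\gamma_{v_{2n}}).
$$

To verify it, anticommute the first factor to the last position and use cyclicity of $\tau$. The result is the first-row recursion for the Pfaffian.

We expand the word $\gamma_{v_1}\cdots\gamma_{v_{2n}}$ by processing the non-root vertices, children before parents. Processing $v$ replaces each letter $\gamma_v$ by $\gamma_{v'}$ or $e_v$. So when $v$ is reached, each position in a run $(v,I)$ carries either $\gamma_v$ or a generator $e_w$ with $w$ a proper descendant of $v$.

Such generators anticommute with each of $\gamma_v$, $\gamma_{v'}$ and $e_v$. If $h$ positions of $I$ carry $\gamma_v$, then the subword on $I$ equals $\pm\gamma_v^hW$, where $W$ is the product of its other letters. The sign and $W$ are unchanged if all these $\gamma_v$ are replaced by $\gamma_{v'}$, or all by $e_v$. There are two cases.

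- If $h$ is even, then $\gamma_v^h=1=\gamma_{v'}^h$. Replace every $\gamma_v$ in the run by $\gamma_{v'}$.
- If $h$ is odd, then $\gamma_v^h=t_v\gamma_{v'}^h+s_ve_v^h$. Either replace every $\gamma_v$ in the run by $\gamma_{v'}$, with factor $t_v$, or replace every one by $e_v$, with factor $s_v$. In the second alternative, put the run into $Z$.

The $h$ positions are exactly those in $I$ whose colour is not a proper descendant of $v$. So $h$ is odd exactly when the run is odd. Let $n_v$ be the number of runs of $Z$ at $v$. After all vertices are processed,

$$
\gamma_{v_1}\cdots\gamma_{v_{2n}}=\sum_Z\Big(\prod_{v\ne\rho}t_v^{\,o_v}s_v^{\,n_v}\Big)\,e_{c_1}\cdots e_{c_{2n}},
$$

where $Z$ runs over the sets all of whose runs are odd.

The scalar part of $e_{c_1}\cdots e_{c_{2n}}$ is $(-1)^{\operatorname{inv}(Z)}$ if every colour occurs an even number of times, and is zero otherwise. Each run of $Z$ at $v$ supplies an odd number of positions of colour $v$. So the multiplicity of a colour $v\ne\rho$ has the parity of $n_v$. If all these multiplicities are even, so is that of $\rho$. The surviving sets $Z$ are therefore exactly the allowed ones, and for them $s_v^{n_v}=(1-t_v^2)^{z_v}$. ∎
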